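\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newcommand{\E}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Var}{\operatorname{Var}}
\title{The Threshold for Extremal Functions of Perturbed Moser--Trudinger Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
On a compact Riemannian manifold $M$ with boundary, of any dimension $n\ge2$, we study
$$I(M,\lambda,m)=\sup_{u\in H^{1,n}_0(M),\ \int_M|\nabla u|^n=1}\int_M\Big(e^{\alpha_n|u|^{\frac n{n-1}}}-\lambda\sum_{j=1}^m\frac{(\alpha_n|u|^{\frac n{n-1}})^j}{j!}\Big)dV .$$
Y.~Li proved that it is attained up to some $\lambda_0>1$. We prove that there is a finite $\lambda^*>1$ below which it is attained and above which it is not, and we find the exact asymptotics of $\lambda^*$ as $m\to\infty$. At $\lambda^*$ an extremal exists whenever $n\ge3$ or $m=1$. This fails in general for $n=2$: on the unit disc and for large $m$, the threshold equals $1+e/2$ and there is no extremal at the threshold. We also give a sharp existence criterion for general perturbations.

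\medskip\noindent{\bf Keywords:} Moser--Trudinger inequality, extremal function, conformal capacity.

\medskip\noindent{\bf MR Subject Classification:} 58J05, 46E35, 35J92
\end{abstract}

\section{Introduction}

Throughout, $(M,g)$ is a smooth compact connected Riemannian manifold of dimension $n\ge 2$ with nonempty boundary, and $q=\frac n{n-1}$. The space $H^{1,n}_0(M)$ embeds into every $L^r$ with $r<\infty$, but not into $L^\infty$. The limiting embedding is the Moser--Trudinger inequality (\cite{Mo}; see \cite{Li1} for manifolds with boundary):
\begin{equation}\label{MT}
\sup_{u\in H^{1,n}_0(M),\ \|\nabla u\|_n\le1}\int_Me^{\alpha_n|u|^q}dV<\infty,\qquad \alpha_n=n\,\omega_{n-1}^{1/(n-1)},
\end{equation}
where $\omega_{n-1}$ is the area of the unit sphere of $\mathbb R^n$. Extremal functions for \eqref{MT} were found on balls by Carleson and Chang \cite{CC}, on domains in \cite{Fl,Lin,CNR}, and on manifolds by Li \cite{Li1}.

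De Figueiredo, do \'O and Ruf \cite{FOR} conjectured that on the ball the extremal disappears once a lower order term at least as large as $\alpha_n|u|^q$ is subtracted. Put
$$g_m(s)=\sum_{j=1}^m\frac{s^j}{j!},\qquad
I(M,\lambda,m)=\sup_{\|\nabla u\|_n=1}\int_M\big(e^{\alpha_n|u|^q}-\lambda g_m(\alpha_n|u|^q)\big)dV .$$
Li \cite{Li2} disproved the conjecture by showing that $I(M,\lambda,m)$ is attained for $0\le\lambda<\lambda_0$, with some $\lambda_0>1$.

Much has since been learned in the plane. Pruss \cite{Pr} had shown that a perturbation can destroy the extremal, and the energy expansions of Mancini and Martinazzi \cite{MM} led to sharp criteria, due to Thizy \cite{Th} and to Ibrahim, Masmoudi, Nakanishi and Sani \cite{IMNS}. For perturbations by $\lambda|u|^r$ with $1\le r\le2$, which include the case $m=1$, a finite threshold was obtained by Hashizume \cite{Ha} on the disc and by Chen, Jiang, Lu and Zhu \cite{CJLZ} on planar domains. The theorem of \cite{CJLZ} leaves the threshold value itself undecided; for that question on $\mathbb R^2$ see \cite{GL}. For $n\ge3$, Hu, Wu and Zou \cite{HWZ} and Jiang, Xue and Zhu \cite{JXZ} recently expanded the energy of radial critical points on the ball, and \cite{HWZ} deduces existence for a class of perturbations. We know of no earlier threshold theorem on general domains or manifolds of dimension $n\geq3$.

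We shall treat every $M$, $n$ and $m$. It is convenient to use $v=\alpha_n^{1/q}u$ and
$$\E(v)=\alpha_n^{1-n}\int_M|\nabla v|^ndV,$$
so that the constraint is $\E(v)=1$. For an interior point $p$, let $G_p$ be the Green function of the $n$-Laplacian (\cite{KV,Li1}): $-\operatorname{div}(|\nabla G_p|^{n-2}\nabla G_p)=\delta_p$ and $G_p|_{\partial M}=0$. Set
$$\Gamma_p=\alpha_nG_p,\qquad A_p=\lim_{x\to p}\big(\Gamma_p(x)+n\log\dist(x,p)\big),\qquad K_p=\frac{\omega_{n-1}}ne^{A_p}.$$
We will see that $K_p$ reaches its maximum $K$ on a nonempty compact set $\Sigma$ of interior points. Let
$$h_n=\sum_{j=1}^{n-1}\frac1j,\qquad \kappa_n=\frac n2\sum_{j=1}^{n-1}\frac1{j^2},\qquad Q=Ke^{h_n},\qquad \LL=|M|+Q .$$
The number $\LL$ is the concentration level of \cite{CC,Li1}. Finally, write $\varphi_m(s)=e^s-1-g_m(s)$ and $\varphi=\varphi_{n-1}$.

Our first result describes all sequences that reach the concentration level. They need not solve any equation.

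\begin{theorem}\label{T1}
Let $v_k\ge0$, $\E(v_k)\le1$, $v_k\rightharpoonup0$ in $H^{1,n}_0(M)$, and $\liminf\int_Me^{v_k^q}\ge\LL$. Along a subsequence there are $T_k\to\infty$ and $p\in\Sigma$ such that
\begin{itemize}
\item[(a)] $T_k^{1/n}v_k\to\Gamma_p$ in $L^r(M)$ for all $r<\infty$;
\item[(b)] $\int_{\{|v_k^q-T_k|>\epsilon T_k\}}\varphi(v_k^q)=o(1/T_k)$ for each $\epsilon\in(0,1)$;
\item[(c)] $\int_M\varphi(v_k^q)\le Q(1+\kappa_n/T_k)+o(1/T_k)$.
\end{itemize}
\end{theorem}

The constant $\kappa_n$ agrees with a coefficient in the radial energy expansion of \cite{JXZ}. It cannot be lowered on any $M$:

\begin{theorem}\label{T2}
For $p\in\Sigma$ and all large $T$ there is $v_T$ with $\E(v_T)=1$ and $0\le v_T\le T^{-1/n}\Gamma_p$ which satisfies (a), (b), and (c) with equality, as $T\to\infty$. If $n=2$, then for each fixed $m\ge1$,
\begin{equation}\label{ref}
\int_M\varphi_m(v_T^2)\ge Q\Big(1+\frac1T+\frac9{2T^2}\Big)-O(e^{-cT}),\qquad c>0 .
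\end{equation}
\end{theorem}

Together these give a criterion of Thizy's type in every dimension.

\begin{theorem}\label{T3}
Let $F$ be continuous on $[0,\infty)$, and assume that the limits
$$b=\lim_{t\to0}\frac{F(t)-1}{t^n}\in[-\infty,\infty],\qquad \beta=\lim_{t\to\infty}t^q\big(1-e^{-t^q}F(t)\big)\in\mathbb R$$
exist and $F(0)=1$. Put $\Theta=Q(\kappa_n-\beta)+\max_{p\in\Sigma}\big(b\int_M\Gamma_p^n\big)$. If $\Theta>0$, then $\sup_{\E(v)\le1}\int_MF(|v|)$ is attained. If $\Theta<0$, then $F$ can be changed on a compact subset of $(0,\infty)$ so that the supremum is not attained.
\end{theorem}

For Li's problem we obtain the following, in which
$$\Lambda=\frac{Q\,\kappa_n}{\min_{p\in\Sigma}\int_M\Gamma_p^q\,dV}.$$

\begin{maintheorem}
For every $m\ge1$ there is $\lambda^*=\lambda^*(M,m)\in(1,\infty)$ such that $I(M,\lambda,m)$ exceeds $\LL$ and is attained for $\lambda<\lambda^*$, while it equals $\LL$ and is not attained for $\lambda>\lambda^*$. Moreover:
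\begin{itemize}
\item[i)] $\lambda^*$ is nonincreasing in $m$, and $\displaystyle\lim_{m\to\infty}m^{\frac{n-2}{n-1}}\big(\lambda^*(M,m)-1\big)=\Lambda$.
\item[ii)] If $n\ge3$, then $I(M,\lambda,m)$ is attained if and only if $\lambda\le\lambda^*$.
\item[iii)] If $n=2$, there is $m_*(M)\in\{1,2,\dots\}\cup\{\infty\}$ such that $I(M,\lambda^*,m)$ is attained if and only if $m\le m_*$. For $m>m_*$ we have $\lambda^*=1+\Lambda$.
\item[iv)] For the Euclidean unit disc, $m_*<\infty$ and $\Lambda=e/2$. For all sufficiently large geodesic discs in the hyperbolic plane, $m_*=\infty$.
\end{itemize}
\end{maintheorem}

Thus Li's $\lambda_0$ can be chosen independently of $m$ exactly when $n=2$. We do not compute $m_*$ for a general surface.

The proof avoids blow up analysis of the Euler--Lagrange equation. We bound the volume of a small set by its capacity, with the sharp constant $K$ and an exponentially small error. Maz'ya's level set substitution \cite{Maz} then reduces the problem to one variable, where an entropy identity displays the deficit in the Carleson--Chang bound. The link between capacity and concentration goes back to Flucher \cite{Fl}. Duality and entropy methods for related inequalities appear in \cite{ABG,LS}.

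\section{The proof of Theorem 1.1}

The positive constants $C,c,\delta$ may change from line to line. We attach a collar to $M$ to get a larger manifold $\widetilde M$, and extend functions by zero. Balls and distances are those of $\widetilde M$. Sobolev functions are taken quasicontinuous. Applying \eqref{MT} on $\widetilde M$, we get
\begin{equation}\label{crude}
|\{\phi\ge h\}|\le C\exp\big(-h^q\E(\phi)^{1-q}\big)\qquad(h>0,\ \phi\in H^{1,n}_0(\widetilde M)).
\end{equation}
We also need a form of Lions' lemma \cite{Lions}.

\begin{lemma}\label{lions}
Let $v_k\ge0$, $\E(v_k)\le1$ and $v_k\rightharpoonup v$. If $\liminf\E(\min(v_k,1))>0$, and in particular if $v\ne0$, then $e^{v_k^q}$ is equi-integrable. Hence $\int F(v_k)\to\int F(v)$ for every continuous $F=O(e^{t^q})$.
\end{lemma}

\begin{proof}
For large $k$ we have $\E((v_k-1)_+)\le1-c$. Since $v_k^q\le(1+\epsilon)(v_k-1)_+^q+C_\epsilon$, \eqref{MT} bounds $e^{v_k^q}$ in some $L^r$ with $r>1$.
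\end{proof}

\subsection{Volume and capacity}

Write $\langle U,\phi\rangle=\alpha_n^{1-n}\int|\nabla U|^{n-2}\nabla U\cdot\nabla\phi$. For a compact set $E\subset M\setminus\partial M$ of positive measure, define $\rho(E)$ by
$$\rho(E)^{1-n}=\inf\{\E(\phi):\ \phi\in H^{1,n}_0(M),\ \phi\ge1\text{ quasi-everywhere on }E\},$$
and let $U_E$ be $\rho(E)$ times the minimizer. The following facts are standard \cite{HKM}. We have $0\le U_E\le\rho(E)$, with $U_E=\rho(E)$ quasi-everywhere on $E$. The function $U_E$ is $n$-harmonic off $E$, and $\langle U_E,\phi\rangle=\int\phi\,d\sigma_E$ for a probability measure $\sigma_E$ on $E$. Testing with truncations gives
\begin{equation}\label{trunc}
\E(\min(U_E,t))=t\quad(0\le t\le\rho(E)),\qquad \E(\min(\Gamma_p,t))=t\quad(t\ge0).
\end{equation}
So \eqref{crude} yields $|E|\le Ce^{-\rho(E)}$ and $|\{\Gamma_p\ge t\}|\le Ce^{-t}$.

We use the gradient estimate of \cite{WZ}: if $U>0$ is $n$-harmonic in $B_r(x)$ and $r$ is small, then $|\nabla U(x)|\le CU(x)/r$, where $C$ depends only on $n$ and a lower curvature bound.

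\begin{lemma}\label{interior}
Given $d>0$, there are $C,\delta,s_0>0$ with the following property. If $\dist(p,\partial M)\ge d$ and $s\le s_0$, then
\begin{equation}\label{green}
\max_{\partial B_s(p)}|\Gamma_p+n\log s-A_p|+|\rho(\overline B_s(p))+n\log s-A_p|\le Cs^\delta .
\end{equation}
If in addition $E\subset\overline B_{s^2}(p)$, then
\begin{gather}
|U_E-\Gamma_p|\le Cs^\delta\quad\text{on }M\setminus B_s(p),\label{close}\\
|E|\le K_p\exp\big(-(1-Cs^2)\rho(E)+Cs^\delta\big).\label{local}
\end{gather}
\end{lemma}

\begin{proof}
Let $U$ be $\Gamma_p$ or $U_E$, and let $r=\dist(\cdot,p)$. For $s^2<\sigma\le s^{1/2}$ we claim that
\begin{equation}\label{minmax}
a:=\min_{\partial B_\sigma(p)}U\le\rho(\overline B_\sigma(p))\le\max_{\partial B_\sigma(p)}U=:b .
\end{equation}
By the maximum principle, $U\ge a$ in $B_\sigma(p)$ and $U\le b$ outside. The test function $\min(U,a)/a$ gives the first inequality. If $\phi=1$ on $\overline B_\sigma(p)$, then $1=\langle U,\phi\rangle\le b^{1/q}\E(\phi)^{1/n}$ by \eqref{trunc}, which gives the second.

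Since $\rho(\overline B_\sigma(p))\le C|\log\sigma|$, the gradient estimate and \eqref{minmax} give
\begin{equation}\label{grad}
U+r|\nabla U|\le C|\log s|\qquad\text{for }s^{3/2}\le r\le s^{1/2}.
\end{equation}
Put $x=-\log r$ and $x_0=-\log s$. On this annulus, which is $\{|x-x_0|\le x_0/2\}$, use the conformal metric $r^{-2}g$. The function $U$ is still $n$-harmonic. The metric is $dx^2$ plus a metric on $S^{n-1}$ which is $O(s)$-close to the round one, so its volume density is $\theta=1+O(s)$. Let
$$f=U-nx,\qquad X=|\nabla U|^{n-2}\nabla U-n^{n-1}\theta^{-1}\partial_x .$$
The field $X$ is divergence free. Its flux through each slice $S_x$ is zero, because $n^{n-1}\omega_{n-1}=\alpha_n^{n-1}$. From $|\nabla(nx)|=n$ and the monotonicity of $\zeta\mapsto|\zeta|^{n-2}\zeta$ we get
$$X\cdot\nabla f\ge c(|\nabla f|^2+|\nabla f|^n)-Cs^2,\qquad |X|\le C(|\nabla f|+|\nabla f|^{n-1}+s).$$
Let $J(l)=\int_{|x-x_0|<l}(|\nabla f|^2+|\nabla f|^n)$ for $l\le x_0/2$. Integrate $X\cdot\nabla f$ by parts over $\{|x-x_0|<l\}$. As the flux is zero, we may subtract from $f$ its mean on each of the two boundary slices. The Poincar\'e inequalities in $L^2$ and $L^n$ on the slices then give
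$$J(l)\le C\,(J'(l)+s).$$
By \eqref{grad}, $J(x_0/2)\le Cx_0^{n+1}$. Hence $J(1)\le Cs+Ce^{-cx_0}x_0^{n+1}\le Cs^\delta$. Using \eqref{grad} once more, $\int_{|x-x_0|<1}|\nabla f|^{n+1}\le Cx_0s^\delta$. By Morrey's inequality, with a smaller $\delta$,
$$\operatorname*{osc}_{s/e\le r\le es}(U+n\log r)\le Cs^\delta .$$
For $U=\Gamma_p$, summing over the radii $se^{-j}$ and using \eqref{minmax} gives \eqref{green}. For $U=U_E$, \eqref{minmax} gives \eqref{close} on $\partial B_s(p)$, and the comparison principle extends it to $M\setminus B_s(p)$.

Finally let $b=\max_{\partial B_s(p)}U_E=A_p-n\log s+O(s^\delta)$. The function $(U_E-b)_+$ vanishes outside $B_s(p)$. Its energy and its value on $E$ both equal $\rho(E)-b$. In normal coordinates the metric is Euclidean up to a factor $1+O(s^2)$, so Schwarz symmetrization gives
$$|E|\le(1+Cs^2)\frac{\omega_{n-1}}ns^n\exp\big(-(1-Cs^2)(\rho(E)-b)\big).$$
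This implies \eqref{local}.
\end{proof}

\begin{lemma}\label{boundary}
If $z\in\partial M$, $d$ is small and $E\subset\overline B_d(z)$, then $|E|\le Cd^ne^{-\rho(E)}$, with $C$ independent of $z$ and $d$.
\end{lemma}

\begin{proof}
For $d<s<4d$ let $b(s)=\max_{\partial B_s(z)}U_E$, and let $y(s)$ be the energy of $U_E$ outside $B_s(z)$. By the maximum principle and \eqref{trunc}, $y\le b$. The function $U_E$ vanishes on part of $\partial B_s(z)$, so Morrey's inequality on that sphere gives $y^n\le b^n\le-Csy'$ for a.e.\ $s$. Integrating over $(d,2d)$ gives $y(2d)\le C$. Therefore $b:=b(s)\le C$ for some $s\in(2d,4d)$.

Fix a small radius $R$ depending only on $\widetilde M$, and let $l=n\log(R/4d)$. The function
$$\phi=(U_E-b)_++\min\big(l,\ n\log^+(R/\dist(\cdot,z))\big)\in H^{1,n}_0(\widetilde M)$$
equals $h=\rho(E)-b+l$ on $E$, and $\E(\phi)\le h+C$. Since $h^q(h+C)^{1-q}\ge h-C$, \eqref{crude} gives $|E|\le Ce^{-h}$.
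\end{proof}

Taking $E=\overline B_s(p)$ and letting $s\to0$, we get $K_p\le C\dist(p,\partial M)^n$ near $\partial M$. By \eqref{green} and the monotonicity of $\rho$ under inclusion, $A_p$ is continuous in $p$. So $K=\max K_p$ exists and $\Sigma$ is compact. If $p_k\to p$ in the interior, then \eqref{close} with $E=\overline B_{s^2/2}(p)$ shows that $\Gamma_{p_k}\to\Gamma_p$ locally uniformly off $p$. The bound $|\{\Gamma_{p_k}\ge t\}|\le Ce^{-t}$ then gives convergence in every $L^r$.

The next lemma is the main geometric step.

\begin{lemma}\label{isocap}
If $\phi\in H^{1,n}_0(M)$, $0\le\phi\le t$ and $\E(\phi)\le t$, then
\begin{equation}\label{iso}
|\{\phi=t\}|\le Ke^{-t}(1+Ce^{-\delta t}).
\end{equation}
If $(\phi_k,t_k)$ are such pairs, $t_k\to\infty$ and $e^{t_k}|\{\phi_k=t_k\}|\to K$, then a subsequence of $\phi_k$ converges a.e.\ to $\Gamma_p$ for some $p\in\Sigma$.
\end{lemma}

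\begin{proof}
We may assume that $t$ is large. We first show that almost all of $\{\phi=t\}$ lies in one very small ball. Fix $\epsilon\in(0,1)$ with $(1-\epsilon)^q(4/3)^{q-1}\ge1+2\epsilon$, and put
$$\psi=(\phi-\epsilon t)_+,\qquad r=\exp(-\epsilon^qt/2n).$$
By \eqref{crude}, $|\{\psi>0\}|\le Cr^{2n}$. Suppose that the energy of $\psi$ in the $r$-neighbourhood of a set $Y$ is at most $2t/3$. With $\chi=(1-\dist(\cdot,Y)/r)_+$ we have
$$\E(\chi\psi)^{1/n}\le(2t/3)^{1/n}+Ctr\le(3t/4)^{1/n}.$$
So \eqref{crude} gives $|\{\phi=t\}\cap Y|\le Ce^{-(1+2\epsilon)t}$. If some ball $B_{2r}(p)$ with $p\in M$ carries energy more than $t/3$, take $Y=M\setminus B_{3r}(p)$. Otherwise cover $M$ by $Cr^{-n}\le Ce^{\epsilon t/2}$ balls of radius $r$, and take each of them as $Y$. In both cases there is $p\in M$ with $|\{\phi=t\}\setminus B_{3r}(p)|\le Ce^{-(1+\epsilon)t}$.

Choose a compact set $E\subset\{\phi=t\}\cap B_{3r}(p)$ in the interior of $M$ with $|\{\phi=t\}|\le|E|+Ce^{-(1+\epsilon)t}$. We may assume $|E|>0$. The test function $\phi/t$ shows that $\rho(E)\ge t$. By Lemma \ref{boundary} there is a fixed $d>0$ such that $|E|\le\frac K2e^{-t}$ if $\dist(p,\partial M)<d$. If $\dist(p,\partial M)\ge d$, apply \eqref{local} with $s=(3r)^{1/2}$, which is exponentially small in $t$. This proves \eqref{iso}.

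In the case of asymptotic equality, the same estimates force $\dist(p_k,\partial M)\ge d$, $K_{p_k}\to K$ and $\rho(E_k)-t_k\to0$. So we may assume $p_k\to p\in\Sigma$. Let $U_k=U_{E_k}$. Since $n\ge2$,
$$\E(\phi_k)\ge\E(U_k)+n\langle U_k,\phi_k-U_k\rangle+c\,\E(\phi_k-U_k).$$
Here $\langle U_k,\phi_k\rangle=t_k$ and $\E(U_k)=\rho(E_k)$. Hence $c\,\E(\phi_k-U_k)\le(n-1)(\rho(E_k)-t_k)\to0$. By \eqref{close}, $U_k\to\Gamma_p$ off $p$.
\end{proof}

\subsection{The problem in one variable}

\begin{lemma}\label{oned}
Let $W_k$ be nondecreasing and locally absolutely continuous on $[0,\infty)$, with $W_k(0)=0$ and $\int_0^\infty (W_k')^n\le1$. Assume that $W_k\to0$ locally uniformly and $\liminf\int_0^\infty\varphi(W_k^q)e^{-t}dt\ge e^{h_n}$. Along a subsequence there are $T_k\to\infty$ such that $w_k=T_k^{1/n}W_k\to t$ locally uniformly, and
\begin{gather}
w_k(t)\le C(1+t),\qquad W_k(t)^q-t\le C-c\min(t,|t-T_k|),\label{point}\\
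\int_0^\infty\varphi(W_k^q)e^{-t}dt\le e^{h_n}(1+\kappa_n/T_k)+o(1/T_k).\label{oneexp}
\end{gather}
\end{lemma}

\begin{proof}
We drop the index $k$. By H\"older's inequality, $W^q\le t$. We shall use the elementary inequality
\begin{equation}\label{conv}
x^n-y^n-ny^{n-1}(x-y)\ge|x-y|^n\qquad(x,y\ge0).
\end{equation}

{\it Step 1: pointwise bounds.} This step follows the ideas of Moser \cite{Mo} and Adams \cite{Ad}. For $l\ge1$ let $S_l=\{t:W(t)^q\ge t-l\}$. Suppose $\tau\in S_l$ and $\tau\ge l$, and put $\psi=\tau^{1/n}W$. Then $\tau-l\le\psi(\tau)\le\tau$ and $\int(\psi')^n\le\tau$. So \eqref{conv} gives
\begin{equation}\label{excess}
\int_0^\tau|\psi'-1|^n+\int_\tau^\infty(\psi')^n\le nl .
\end{equation}
For $d\ge0$ it follows that $\psi(\tau+d)\le\tau+(nl)^{1/n}d^{1/q}$, and hence
$$W(\tau+d)^q\le\tau+Cl^{1/n}d^{1/q}+C(l/\tau)^{q-1}d .$$
If $\tau\ge C_1l$, with $C_1=C_1(n)$ large, this yields
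\begin{equation}\label{right}
W(\tau+d)^q-(\tau+d)\le Cl-d/2 .
\end{equation}
Therefore $|S_l|\le Cl$ for all $l\ge1$, and the integral of $e^{W^q-t}$ outside $S_l$ is at most $Cle^{-l}$. Fix $l$ so that this is less than $1$. Since $W\to0$ locally uniformly, the hypothesis provides points $\tau=\tau_k\in S_l$ with $\tau\to\infty$.

For $t\le\tau$ put $d=\min(t,\tau-t)$. By \eqref{excess}, $|\psi(t)-t|\le C(1+d^{1/q})$, so
$$W(t)^q\le t^q\tau^{1-q}+q|\psi(t)-t|\le t-cd+C .$$
Together with \eqref{excess} and \eqref{right}, this proves \eqref{point} with $\tau$ in place of $T$. It also gives $|\psi(t)-\tau|\le C(1+|t-\tau|)$ for all $t$.

Let $a=3\tau/4$ and $Z=\int_a^\infty e^{W^q-t}dt$. Since $\varphi(s)\le s^ne^s$,
\begin{equation}\label{outer}
\int_0^a\varphi(W^q)e^{-t}dt\le C\tau^{-q}\int_0^a(1+t)^{nq}e^{-ct}dt=O(\tau^{-q}).
\end{equation}
In particular $e^{h_n}-o(1)\le Z\le C$.

{\it Step 2: the entropy identity.} Define a probability density $\nu$, its tail $N$, and the number $T$ by
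$$\nu=Z^{-1}e^{W^q-t}\mathbf 1_{\{t>a\}},\qquad N(t)=\int_t^\infty\nu,\qquad T=\Big(\int W\nu\Big)^q .$$
By Step 1, $\nu\le Ce^{-c|t-\tau|}$ and $T=\tau+O(1)$. So \eqref{point} holds, and $w=T^{1/n}W$ satisfies $|w-T|\le C(1+|t-\tau|)$. Thus all moments of $w-T$ with respect to $\nu$ are bounded. Also
$$\int_0^\infty w'N=\int w\nu=T,\qquad\int_0^\infty(w')^n\le T .$$
Put $\eta=w'-N^{q-1}$. Integrating \eqref{conv} with $x=w'$ and $y=N^{q-1}$, we get
\begin{equation}\label{holder}
\int_0^\infty N^q-T\ge\frac1{n-1}\int_0^\infty|\eta|^n .
\end{equation}
Let $R=\int W^q\nu-T$, and let $\Var w=\int(w-T)^2\nu$. Taylor's formula gives
\begin{equation}\label{R}
R=\frac{q(q-1)}{2T}\Var w+O(T^{-2}),\qquad\text{and } R=\frac{\Var w}T\ \text{ if }n=2 .
\end{equation}
On $(a,\infty)$ put $\xi=(N-N^q)/\nu$, and let $\Psi(\xi)=\xi-1-\log\xi\ge0$. We use $y=N(t)\in(0,1)$ as a variable there, so that $\nu\,dt$ becomes Lebesgue measure on $(0,1)$. Since $\int t\nu=\int_0^\infty N$,
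\begin{align*}
\log Z&=\int(W^q-t-\log\nu)\nu=R-\Big(\int_0^\infty N^q-T\Big)-\int_0^1(\xi+\log\nu)\,dy\\
&=R-\Big(\int_0^\infty N^q-T\Big)-\int_0^1\Psi(\xi)\,dy-\int_0^1\big(1+\log(y-y^q)\big)dy .
\end{align*}
The last integral equals $-h_n$. By \eqref{holder},
\begin{equation}\label{entropy}
\log Z\le h_n+R-D,\qquad D:=\frac1{n-1}\int_0^\infty|\eta|^ndt+\int_0^1\Psi(\xi)\,dy .
\end{equation}

{\it Step 3: the variance.} Since $Z\ge e^{h_n}-o(1)$ and $R\to0$, we have $D\to0$. Thus $\eta\to0$ in $L^n(dt)$ and $\xi\to1$ in $L^1(dy)$. As $N=1$ on $[0,a]$, it follows that $w\to t$ locally uniformly. Let $w_0(y)=(n-1)\log(1-y^{q-1})$. Then
\begin{equation}\label{diff}
-\frac d{dy}(w-w_0)=(\xi-1)\frac{y^{q-1}}{y-y^q}+\frac\eta\nu .
\end{equation}
A compact interval of $y\in(0,1)$ corresponds to a $t$-interval of bounded length, because $|dt|=\xi\,dy/(y-y^q)$. So the oscillation of $w-w_0$ on it tends to zero. The fourth moments of $w-T$ are bounded, and therefore $\Var w\to\Var w_0$.

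Under Lebesgue measure, $-\log(1-y^{q-1})$ is distributed as the maximum of $n-1$ independent standard exponential variables. It has mean $h_n$ and variance $\sum_{j<n}j^{-2}$. Hence
\begin{equation}\label{kappa}
\tfrac12q(q-1)\Var w_0=\kappa_n .
\end{equation}
Now \eqref{oneexp} follows from \eqref{outer}, \eqref{R} and \eqref{entropy}, since $q>1$.
\end{proof}

\subsection{End of the proof}

Let $0\le v\in H^{1,n}_0(M)$ with $0<\E(v)\le1$. The function $s\mapsto\E(\min(v,s))$ is absolutely continuous; let $\gamma$ be its derivative. Then $\E(f(v))=\int|f'|^n\gamma\,ds$ for Lipschitz $f$ with $f(0)=0$. Taking for $f'$ the indicator of $\{\gamma=0\}$, we see that $\gamma>0$ a.e.\ on $(0,\|v\|_\infty)$. For $s<\|v\|_\infty$ put, as in \cite[Chapter 2]{Maz},
$$\vartheta(s)=\int_0^s\gamma^{1-q},\qquad \phi_s=\vartheta(\min(v,s)).$$
If $\gamma^{1-q}$ is replaced by $\min(\gamma^{1-q},j)$, the resulting function has energy at most its value on $\{v\ge s\}$. By \eqref{crude} this value is bounded as $j\to\infty$. So $\vartheta(s)<\infty$, $\phi_s\in H^{1,n}_0(M)$ and $\E(\phi_s)=\vartheta(s)$.

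Let $W$ be the inverse of $\vartheta$, continued as a constant if $\vartheta$ is bounded. It is locally absolutely continuous because $\vartheta'>0$ a.e., and
$$\int_0^{\vartheta(s)}(W')^n=\E(\min(v,s))\le1 .$$
Lemma \ref{isocap}, applied to $\phi_s$, gives $|\{v\ge s\}|\le Ke^{-\vartheta(s)}(1+Ce^{-\delta\vartheta(s)})$. By the layer cake formula, every nondecreasing $\Phi$ with $\Phi(0)=0$ satisfies
\begin{equation}\label{reduce}
\int_M\Phi(v)\le K\int_0^\infty\Phi(W)e^{-t}(1+Ce^{-\delta t})\,dt .
\end{equation}

Apply this construction to the sequence $v_k$ of Theorem \ref{T1}. As $v_k\to0$ in every $L^r$, we have $\liminf\int\varphi(v_k^q)\ge Q$. By Lemma \ref{lions}, $\E(\min(v_k,1))\to0$. Since $\min(W_k(t),1)\le t^{1/q}\E(\min(v_k,1))^{1/n}$, we get $W_k\to0$ locally uniformly. Dominated convergence gives $\int\varphi(W_k^q)e^{-(1+\delta)t}\to0$. So \eqref{reduce} shows that Lemma \ref{oned} applies. By \eqref{point}, the last integral is in fact $O(T_k^{-q})$, and (c) follows.

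For (b), use \eqref{reduce} with the two functions
$$\Phi(v)=\varphi\big(\min(v^q,(1-\epsilon)T_k)\big),\qquad \Phi(v)=\varphi(v^q)\mathbf 1_{\{v^q>(1+\epsilon)T_k\}}.$$
For the first, the range $t\le(1-\epsilon/2)T_k$ contributes $O(T_k^{-q})$ as in \eqref{outer}, and the remaining range contributes $O(e^{-\epsilon T_k/2})$. For the second, only $t>(1+\epsilon)T_k$ contributes, and \eqref{point} gives an exponentially small bound.

It remains to prove (a). Suppose that for some $\epsilon,L>0$, along a subsequence, $|\{v_k\ge s\}|\le(1-\epsilon)Ke^{-\vartheta_k(s)}$ whenever $\vartheta_k(s)\ge L$. Since $W_k(L)\to0$, the layer cake formula and \eqref{oneexp} would give $\int\varphi(v_k^q)\le(1-\epsilon)Q+o(1)$, which is false. Hence there are levels $s_k$ with
$$\vartheta_k(s_k)\to\infty,\qquad e^{\vartheta_k(s_k)}|\{v_k\ge s_k\}|\to K .$$
By Lemma \ref{isocap}, along a subsequence $\phi_k=\vartheta_k(\min(v_k,s_k))\to\Gamma_p$ a.e., with $p\in\Sigma$. At almost every point we then have, for large $k$, $T_k^{1/n}v_k=w_k(\phi_k)\to\Gamma_p$. By \eqref{reduce} and \eqref{point}, $T_k^{1/n}v_k$ is bounded in every $L^r$. This proves (a). \hfill$\Box$

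\section{The proof of Theorem 1.2}

As in \cite{Li2}, the test function is a function of $\Gamma_p$. Its profile is the one for which $D$ in \eqref{entropy} is negligible. For large $\tau$ put
$$z(t)=\frac1{1+e^{(t-\tau)/(n-1)}},\qquad w(t)=\int_0^tz,\qquad T=\int_0^\infty z^n,$$
and let $W=T^{-1/n}w$ and $v_T=W(\Gamma_p)$. By \eqref{trunc}, $\E(v_T)=\int(W')^n=1$. Since $w\le t$ and $w\to t$ locally uniformly as $\tau\to\infty$, we have $v_T\le T^{-1/n}\Gamma_p$ and (a).

From $z'=-z(1-z)/(n-1)$ we compute
$$w=\tau+(n-1)\log(1-z)+O(e^{-c\tau}),\qquad T=\tau-(n-1)h_n+O(e^{-c\tau}).$$
In particular $T$ takes all large values. Let $y=z^{n-1}$ and $\nu=-dy/dt=z^{n-1}(1-z)$. Let
$$X=(n-1)\big(\log(1-z)+h_n\big)=w_0(y)+(n-1)h_n .$$
Then $X$ has mean zero on $0<y<1$, and $w=T+X+O(e^{-c\tau})$. Using $t-\tau=(n-1)\log\frac{1-z}z$, we find
$$T+qX-t=h_n+\log\nu+O(e^{-c\tau}).$$
So for $t\ge a=3\tau/4$,
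$$W^q-t=h_n+\log\nu+Y+O(e^{-c\tau}),\qquad Y=T\big((1+X/T)^q-1-qX/T\big).$$
Here $Y=\frac{q(q-1)}{2T}X^2+O(|X|^3T^{-2})$, and $1-y(a)=O(e^{-c\tau})$. By $e^Y\ge1+Y$ and \eqref{kappa},
$$\int_a^\infty e^{W^q-t}dt\ge e^{h_n}(1+\kappa_n/T)-O(T^{-2}).$$
If $n=2$, then $Y=X^2/T$, $\int_0^1X^2dy=1$ and $\int_0^1X^4dy=9$. So $e^Y\ge1+Y+Y^2/2$ gives the better bound $e(1+T^{-1}+\frac92T^{-2})-O(e^{-cT})$.

By \eqref{green}, $|\{\Gamma_p>t\}|\ge K(1-Ce^{-\delta a})e^{-t}$ for $t\ge a$. Since $\varphi_m(W^q)$ is increasing and $W^q\le CT$, for fixed $m$ we obtain
$$\int_M\varphi_m(v_T^q)\ge K(1-Ce^{-\delta a})\int_a^\infty\varphi_m(W^q)e^{-t}dt\ge K\int_a^\infty e^{W^q-t}dt-O(e^{-cT}).$$
This proves \eqref{ref} and the reverse inequality in (c).

Theorem \ref{T1} now applies to $v_{T_k}$ for any $T_k\to\infty$, and gives some $T_k'$ and $p'$. Comparing the two forms of (a) shows that $\Gamma_{p'}$ is a multiple of $\Gamma_p$. Hence $p'=p$ and $T_k'/T_k\to1$. Thus (b) and (c) hold as well. \hfill$\Box$

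\section{The proof of Theorem 1.3}

If $v_k\ge0$, $\E(v_k)\le1$ and $v_k\rightharpoonup0$, then $\int(F(v_k)-e^{v_k^q})\to0$. Indeed $F(t)-e^{t^q}$ vanishes at $0$ and is $o(e^{t^q})$ at infinity. So $\limsup\int F(v_k)\le\LL$ by Theorem \ref{T1}. By Lemma \ref{lions}, the supremum is attained whenever it exceeds $\LL$.

Take real numbers $b'<b$ and $\beta'>\beta$, assuming $b>-\infty$. Then
\begin{align*}
F(t)&\ge1+b't^n-C\varphi(t^q)&&\text{for all }t,\\
F(t)&\ge1+b't^n+(1-\beta't^{-q})\varphi(t^q)&&\text{for large }t .
\end{align*}
Use the second inequality on $\{|v_T^q-T|\le\epsilon T\}$ and the first elsewhere, and let $\epsilon\to0$. Theorem \ref{T2} gives
$$\liminf_{T\to\infty}T\Big(\int_MF(v_T)-\LL\Big)\ge Q(\kappa_n-\beta')+b'\int_M\Gamma_p^n .$$
If $\Theta>0$, the right side is positive for suitable $p,b',\beta'$. This proves the first assertion.

Let $\Theta<0$, and suppose $v_k\rightharpoonup0$ with $v_k\ge0$, $\E(v_k)\le1$ and $\int F(v_k)\ge\LL$. The corresponding upper bounds for $F$, with $b'>b$ and $\beta'<\beta$, and Theorem \ref{T1} give $0\le Q(\kappa_n-\beta')+b'\int\Gamma_p^n$ for some $p\in\Sigma$. This is impossible when $b',\beta'$ are close to $b,\beta$. So there is $\epsilon>0$ such that $\int F(|v|)<\LL$ whenever $\E(v)\le1$ and $\|v\|_1\le\epsilon$.

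Choose a continuous $\chi\ge0$, not identically zero, with compact support in $(0,\epsilon/|M|)$. The set $\{\E(v)\le1,\ \|v\|_1\ge\epsilon\}$ is compact in $L^1$. On it $\int\chi(|v|)>0$, because a function in $H^{1,n}_0(M)$ cannot skip an interval of values. Hence for large $A$ we have $\int(F-A\chi)(|v|)<\LL$ for all $v$ with $\E(v)\le1$. The functions $v_T$ show that the supremum is $\LL$. \hfill$\Box$

\section{The proof of the Main Theorem}

Write $\mu=\lambda-1$ and
$$J_{\lambda,m}(v)=|M|+\int_M\varphi_m(|v|^q)-\mu\int_Mg_m(|v|^q).$$
Then $I(M,\lambda,m)$ is the supremum of $J_{\lambda,m}$ on $\{\E=1\}$, and it suffices to consider $v\ge0$. For $v\ne0$, $J_{\lambda,m}(v)$ is strictly decreasing in $\lambda$, and also in $m$ if $\lambda>0$.

\subsection{The threshold}

By Theorem \ref{T2}, $I(M,\lambda,m)\ge\LL$. If the supremum of $J_{\lambda,m}$ on $\{\E\le1\}$ exceeds $\LL$, it is attained, by Theorem \ref{T1} and Lemma \ref{lions}. Any maximizer $v$ on $\{\E\le1\}$ has $\E(v)=1$. Otherwise the derivative of the integrand would vanish at $v(x)$ for a.e.\ $x$. Then $v$ would take finitely many values, so $v=0$, whereas $J_{\lambda,m}(0)<\LL$. Thus $I(M,\lambda,m)$ is also the supremum on $\{\E\le1\}$.

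The function $\lambda\mapsto I(M,\lambda,m)$ is finite, convex and nonincreasing. Define
$$\lambda^*=\sup\{\lambda:\ I(M,\lambda,m)>\LL\}.$$
For $\lambda<\lambda^*$ the supremum is attained. For $\lambda\ge\lambda^*$ it equals $\LL$, by continuity. For $\lambda>\lambda^*$ it is not attained, since a maximizer $v$ would satisfy $J_{\lambda^*,m}(v)>\LL$. Clearly $\lambda^*$ is nonincreasing in $m$, once we know that it exceeds $1$.

{\it Lower bound.} Let $p\in\Sigma$ minimize $\int\Gamma_p^q$. Fix $\epsilon\in(0,\frac12)$ and let $m\le(1-2\epsilon)T$. For $|s-T|\le\epsilon T$, the Chernoff bound for the Poisson law gives $1+g_m(s)\le e^{-cT}e^s$. For the other values of $s$ we use $g_m\le g_{n-1}+\varphi$. By Theorem \ref{T2}, uniformly in such $m$ and in $\mu\ge0$,
$$J_{\lambda,m}(v_T)\ge\LL+\frac{Q\kappa_n-o(1)}T-\mu\Big(\int_M\Gamma_p^q+o(1)\Big)T^{1-q}.$$
Therefore $\lambda^*-1\ge(\Lambda-o(1))T^{q-2}$, where $2-q=\frac{n-2}{n-1}$. It follows that
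\begin{equation}\label{lower}
\lambda^*>1,\qquad\liminf_{m\to\infty}m^{2-q}(\lambda^*-1)\ge\Lambda,\qquad\text{and }\lambda^*\ge1+\Lambda\text{ if }n=2 .
\end{equation}

{\it Upper bound.} Suppose that $\lambda_k>1$, $\E(v_k)\le1$, $v_k\rightharpoonup0$ and $J_{\lambda_k,m_k}(v_k)\ge\LL$. Theorem \ref{T1} applies. We have $g_m(s)\ge s$ and $\varphi_m(s)\le\varphi(s)+\sum_{j=2}^{n-1}s^j/j!$, and the sum can be omitted if $m\ge n-1$. So (a) and (c) give, along a subsequence,
\begin{equation}\label{upper}
\lambda_k-1\le(\Lambda+o(1))T_k^{q-2}+O(T_k^{1-q}),
\end{equation}
where the last term is absent if $m_k\ge n-1$.

If $\lambda^*=\infty$, take maximizers $v_k$ for $\lambda_k\to\infty$. Then $(\lambda_k-1)\int v_k^q\le C$, so $v_k\rightharpoonup0$, which contradicts \eqref{upper}. Hence $\lambda^*<\infty$.

\subsection{Proof of i), ii) and iii)}

We first note that
\begin{equation}\label{large}
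m\to\infty,\quad\lambda_m\ge1,\quad \E(v_m)\le1,\quad J_{\lambda_m,m}(v_m)\ge\LL\quad\Longrightarrow\quad v_m\rightharpoonup0 .
\end{equation}
Indeed $\int\varphi_m(v_m^q)\ge Q$. A nonzero weak limit would give $\int\varphi_m(v_m^q)\to0$ along a subsequence, by Lemma \ref{lions}.

Let $v_m$ be a maximizer for $\lambda_m=1+(1-\frac1m)(\lambda^*(M,m)-1)$, and apply Theorem \ref{T1} along any subsequence. Suppose that $m\ge(1+2\epsilon)T_m$ infinitely often. For these $m$, $\varphi_m(s)=o(\varphi(s))$ uniformly on $|s-T_m|\le\epsilon T_m$, again by the Chernoff bound. Then (b) gives $\int\varphi_m(v_m^q)\to0$, a contradiction. So $T_m\ge(1-o(1))m$, and \eqref{upper} together with \eqref{lower} proves i).

Next fix $m$, and take maximizers $v_k$ for $\lambda_k\uparrow\lambda^*$, with $v_k\rightharpoonup v$. If $v\ne0$, Lemma \ref{lions} shows that $v$ is a maximizer for $\lambda^*$. If $v=0$, then \eqref{upper} gives $\lambda^*\le1$ when $n\ge3$, which is false. This proves ii).

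When $n=2$, the same argument shows that $I(M,\lambda^*,m)$ is attained if $\lambda^*>1+\Lambda$. Suppose it is not attained for some $m$. Then $\lambda^*(M,m)=1+\Lambda$, and by monotonicity and \eqref{lower} the same holds for every $m'>m$. A maximizer for $(1+\Lambda,m')$ would give $I(M,1+\Lambda,m)>\LL$, so there is none. This defines $m_*$, and it remains to see that $m_*\ge1$.

Let $p\in\Sigma$ minimize $\int\Gamma_p^2$, so that $\Lambda\int\Gamma_p^2=Q$. By \eqref{ref} and $v_T\le T^{-1/2}\Gamma_p$,
\begin{equation}\label{second}
\liminf_{T\to\infty}T^2\big(J_{1+\Lambda,m}(v_T)-\LL\big)\ge
\begin{cases}
\frac92Q,&m=1,\\[1ex]
\frac Q2\Big(9-\int\Gamma_p^4\big/\int\Gamma_p^2\Big),&m\ge2 .
\end{cases}
\end{equation}
Whenever the right side is positive, $\lambda^*>1+\Lambda$. In particular $m_*\ge1$, and iii) is proved.

\subsection{Proof of iv)}

{\it Hyperbolic discs.} Let $M=\{|x|\le R\}$, $R<1$, with the metric $(1-|x|^2)^{-2}|dx|^2$. Then
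$$A_p=2\log\frac{R^2-|p|^2}{R(1-|p|^2)},$$
so $\Sigma=\{0\}$. We have $\Gamma_0=2\log(R/|x|)$ and $|\{\Gamma_0>t\}|=\pi\sum_{j\ge1}R^{2j}e^{-jt}$. Hence, as $R\to1$,
$$\frac{\int\Gamma_0^4}{\int\Gamma_0^2}=\frac{12\sum R^{2j}j^{-4}}{\sum R^{2j}j^{-2}}\longrightarrow\frac{4\pi^2}5<9 .$$
By \eqref{second}, $m_*=\infty$ when $R$ is close to $1$.

{\it The Euclidean disc.} Here $A_p=2\log(1-|p|^2)$, so $\Sigma=\{0\}$ and $Q=\pi e$. Also $\int\Gamma_0^2=2\pi$, so $\Lambda=e/2$. We need one more order in the expansion. A second order term of this kind, involving $\zeta(3)$, was found in \cite{IMNS} for perturbations at infinity.

Suppose $m_*=\infty$. Then for every $m$ there is $v_m$ with $\E(v_m)\le1$ and $J_{1+e/2,m}(v_m)\ge\pi(1+e)$. After symmetrization, $v_m=W(t)$ with $t=-2\log|x|$, where $W$ is nondecreasing and $\int(W')^2\le1$. By \eqref{large} and monotonicity, $W\to0$ locally uniformly as $m\to\infty$. For $m\ge2$,
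\begin{equation}\label{d1}
e\le\int_0^\infty\Big(\varphi_2(W^2)-\frac e2W^2-\frac e4W^4\Big)e^{-t}dt .
\end{equation}
So Lemma \ref{oned} applies, and we use the notation of its proof.

Let $\sigma=\|\eta\|_{L^2(0,a)}$, which tends to $0$. On $[0,a]$ we have $w=t+\int_0^t\eta$. Since $\int_0^\infty(1+t)^2e^{-2t}dt=5/4$,
$$\int_0^aw^2e^{-t}dt\ge2-2\int_0^a|\eta|(1+t)e^{-t}dt-O(e^{-cT})\ge2-\sqrt5\,\sigma-O(e^{-cT}).$$
By \eqref{point}, $\int_0^aw^4e^{-t}\to24$ and $\int_0^a\varphi_2(W^2)e^{-t}=O(T^{-3})$. So \eqref{d1} gives
\begin{equation}\label{d2}
1\le\frac Ze-\frac1T+\frac{\sqrt5\,\sigma}{2T}-\frac{6+o(1)}{T^2}.
\end{equation}

To estimate $Z$, we first show that
\begin{equation}\label{d3}
\xi\le C\ \text{ on }(a,\tau],\qquad 1-N(\tau)\ge c .
\end{equation}
For $a\le s\le t\le\tau$, \eqref{excess} gives $\psi(t)-\psi(s)\ge t-s-C\sqrt{t-s}$ and $\psi(t)+\psi(s)\ge\frac43\tau$. Since $W^2=\psi^2/\tau$ and $\psi$ is nondecreasing, it follows that $\nu(s)\le Ce^{-(t-s)/4}\nu(t)$. Hence $\xi\le(1-N)/\nu\le C$. The second claim holds because $\nu\ge c$ on $[\tau-1,\tau]$.

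Now $w_0=\log(1-y)$ and $\Var w_0=1$. By \eqref{diff}, up to an additive constant,
$$w-w_0=-\int_0^y\frac{\xi-1}{1-y'}\,dy'+\int_\tau^t\eta .$$
The last term has squared $L^2(dy)$ norm at most $\|\eta\|_2^2\int|t-\tau|\nu\le CD$. In the first term, split $\xi-1$ at $y=N(\tau)$. For $y\ge N(\tau)$ we have $(\xi-1)^2\le C\Psi(\xi)$ by \eqref{d3}, and Hardy's inequality applies. For $y<N(\tau)$ we have $1-y\ge c$, and $\int|\xi-1|\,dy\le C\sqrt D$. Thus $\Var(w-w_0)\le CD$.

Let $P(y)=(1-y)|w_0|$, so that $P'=w_0-\int_0^1w_0$ and $P(0)=P(1)=0$. We compute the covariance of $w_0$ and $w-w_0$ by parts, using \eqref{diff}. This gives
$$\Var w\le1+2\int_0^1(\xi-1)|w_0|\,dy+2\int_a^\infty\eta\,P(N)\,dt+CD .$$
With $\theta=1-C/T$, \eqref{R} and \eqref{entropy} become
$$\log Z\le1+\frac1T-\theta\sigma^2+\int_0^1\Big(\frac{2|w_0|}T(\xi-1)-\theta\Psi(\xi)\Big)dy+\int_a^\infty\Big(\frac2T\eta P-\theta\eta^2\Big)dt .$$
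In the first integral, the set $\{|w_0|>\sqrt T\}$ contributes at most $Ce^{-\sqrt T/2}$, by \eqref{d3}. On its complement we use $b(\xi-1)-\Psi(\xi)\le-b-\log(1-b)$, valid for $b<1$, with $b=2|w_0|/(\theta T)$. So the first integral is at most
$$\frac{2+o(1)}{T^2}\int_0^1w_0^2\,dy=\frac{4+o(1)}{T^2}.$$
The second integral is at most
$$\frac1{\theta T^2}\int_a^\infty P^2dt=\frac1{\theta T^2}\int_0^1\frac{(1-y)\log^2(1-y)}y\,\xi\,dy=\frac{2\zeta(3)-2+o(1)}{T^2},$$
because the weight is bounded and $\xi\to1$ in $L^1$. Exponentiating, we obtain
$$\frac Ze\le1+\frac1T+\frac{\frac52+2\zeta(3)+o(1)}{T^2}-(1-o(1))\sigma^2 .$$
Insert this in \eqref{d2}, and use $\frac{\sqrt5\,\sigma}{2T}-(1-o(1))\sigma^2\le\frac{5/16+o(1)}{T^2}$. We arrive at
$$0\le\frac52+2\zeta(3)+\frac5{16}-6=2\zeta(3)-\frac{51}{16}.$$
This is false, since $2\zeta(3)<2.5$. Hence $m_*<\infty$, and the Main Theorem is proved. \hfill$\Box$

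\end{document}
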